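# A short computer-free proof that every finite non-solvable group is a product of 36 conjugates of a proper subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garonzi and Levy proved that every finite non-solvable group is a product of at most 36 conjugates of a proper subgroup. The known proofs treat the sporadic groups one at a time, using subgroup tables and machine computation. We replace that analysis by a single averaging argument, which needs only the orthogonality relations, an upper bound on the group order, and one self-centralizing subgroup of prime order. The other cases take a few lines each.

## 1. Introduction

All groups are finite. Let $\gamma_{\rm cp}(G)$ be the least $k$ such that $G$ is the setwise product of $k$ conjugates of a proper subgroup. We give a new proof of the main theorem of [GL].

**Theorem A** (Garonzi–Levy). *If $G$ is non-solvable, then $\gamma_{\rm cp}(G)\le 36$.*

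### Previous proofs

Garonzi and Levy reduce to almost simple groups by a wreath product embedding. For groups of Lie type they quote the theorem of Liebeck and Pyber [LP] that 25 Sylow subgroups suffice. For the sporadic groups and the Tits group they bound $\gamma_{\rm cp}$ in terms of the rank of a primitive action. They then tabulate a suitable maximal subgroup and its rank bound for each of 40 almost simple groups. This table rests on the classification of multiplicity-free permutation characters [BL] and on further GAP computations.

Cannon, Garonzi, Levy, Maróti and Simion [CGLMS] later obtained the sharp value $\gamma_{\rm cp}(G)=3$. They replace [LP] by a $BN$-pair argument. For the sporadic groups they need finer computations, involving structure constants of Hecke algebras.

The simplest previous route to Theorem A that we know thus combines the $BN$-pair argument of [CGLMS] with the rank bound and table of [GL].

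### What is new

The following criterion covers all the sporadic groups and the Tits group at once.

**Theorem B.** *Let $T$ be a non-abelian simple group with a subgroup $P=C_T(P)$ of prime order $p\ge7$. If $|T|\le p^{29+1/8}$, then $T$ is a product of 36 conjugates of $P$.*

The resulting proof of Theorem A needs no computer. It uses no information about the maximal subgroups, permutation characters, ranks, character degrees or outer automorphisms of the sporadic groups. Like its predecessors, it does use the classification of finite simple groups. It does not recover the sharper constant 3 of [CGLMS].

Sections 2 and 3 give shortened proofs of steps due to [GL] and [CGLMS]. Section 4 proves Theorem B, and Section 5 deduces Theorem A. An appendix gives brief proofs of the other two theorems of [GL].

### Facts used

Besides basic group theory and character theory, we use only the following.

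**(F1)** Every non-abelian simple group is an alternating group $A_n$ with $n\ge7$, a group of Lie type, or a sporadic group [GLS]. Here $A_5\cong \mathrm{PSL}_2(4)$ and $A_6\cong \mathrm{PSL}_2(9)$ count as groups of Lie type, and the Tits group ${}^2F_4(2)'$ counts as sporadic. For $n\ge7$ we have $\mathrm{Aut}(A_n)=S_n$.

**(F2)** A simple group of Lie type has a $BN$-pair in which $B$ normalizes a non-trivial Sylow subgroup $U$ [GLS, §2.3]. As for any $BN$-pair [Bo, Ch. IV, §2], the group is the union of the double cosets $C(w)=BwB$, with $w$ in the Weyl group. If $s$ is a simple reflection and $\ell$ is the length function, then
$$
C(s)C(w)=\begin{cases}C(sw)&\text{if }\ell(sw)>\ell(w),\\ C(sw)\cup C(w)&\text{otherwise.}\end{cases}
$$

**(F3)** Let $T$ be sporadic, and let $p$ be the largest prime dividing $|T|$. Then $p\ge7$, and a Sylow $p$-subgroup of $T$ has order $p$ and is self-centralizing. The Monster has $p=71$ and order less than $8.1\cdot10^{53}$. The Baby Monster has $p=47$ and order less than $10^{34}$. All the others have order less than $1.3\cdot 10^{24}$. See [At].

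Beyond the group orders, (F3) says only that $p$ is an isolated vertex of the prime graph of $T$; compare [Wi].

## 2. Reduction to simple groups

Call a subgroup $H$ of a simple group $T$ *stable* if $1<H<T$ and every automorphism of $T$ maps $H$ to a $T$-conjugate of $H$. If $T$ is non-abelian, its non-trivial Sylow subgroups and their normalizers are stable, by Sylow's theorem.

**Lemma 1.** *Let $G$ have a chief factor $T\times\dots\times T$, with $T$ non-abelian simple. If $T=H^{t_1}\cdots H^{t_k}$ with $H$ stable and $t_i\in T$, then $\gamma_{\rm cp}(G)\le k$.*

*Proof.* Factorizations lift from quotients by taking preimages. So we may assume that $N=T\times\dots\times T$ is a minimal normal subgroup of $G$. Put $R=H\times\dots\times H$ and $A=N_G(R)$. Since $1<R<N$, the subgroup $A$ is proper.

Every automorphism of $N$ permutes the simple factors, so by stability it maps $R$ to an $N$-conjugate of $R$. The Frattini argument gives $G=NA$. With $n_i=(t_i,\dots,t_i)$ we have $N=R^{n_1}\cdots R^{n_k}$, and hence
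$$
G=NA^{n_k}=R^{n_1}\cdots R^{n_k}A^{n_k}\subseteq A^{n_1}\cdots A^{n_k}.\qquad\blacksquare
$$

## 3. Alternating groups and groups of Lie type

**Lemma 2.** *If $T=A_n$ with $n\ge7$, or $T$ is simple of Lie type, then $T$ is a product of three conjugates of a stable subgroup.*

*Proof.* We find a subgroup $B$, contained in a stable subgroup, and a double coset $D=BxB$ that meets $gD$ for every $g\in T$. This suffices, because then
$$
T=DD^{-1}=B\,(xBx^{-1})\,B .
$$

If $T=A_n$, let $B$ be a point stabilizer, which is stable by (F1). By 2-transitivity, $D=T\setminus B$ is a double coset. It meets every $gD$ because $|D|>|T|/2$.

If $T$ is of Lie type, take $B$ as in (F2). It lies in the stable subgroup $N_T(U)$. Let $D=C(w_0)$, where $w_0$ has maximal length. By (F2), $D\subseteq C(s)D$ for every simple reflection $s$. Any $g\in T$ lies in some $C(w)$. Taking a reduced expression $w=s_1\cdots s_r$, we get
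$$
D\subseteq C(s_1)\cdots C(s_r)D=C(w)D=BgD .
$$
Since $BD=D$, it follows that $D$ meets $gD$. $\blacksquare$

The Lie type case is [CGLMS, Theorem 3]. Geometrically, it is the well-known fact that two chambers of a thick spherical building have a common opposite.

## 4. Proof of Theorem B

For a subset $S$ of a group $G$, let $\varepsilon(S)=1-|S|/|G|$ be the proportion of $G$ that $S$ misses. We show that 31 random conjugates of $P$ miss very little of $T$, and that five further conjugates cover the rest.

The first lemma is a case of the generalized Frobenius formula of Gill, Lifshitz, Pyber and Szabó [GLPS], applied repeatedly; see also [Li]. We prove it directly.

**Lemma 3.** *Let $A\le G$ and $k\ge1$. For $\chi\in\mathrm{Irr}(G)$ put*
$$
\lambda_\chi=\frac1{|A|\chi(1)}\sum_{a\in A}\chi(a),
$$
*so that $\lambda_\chi\chi(1)$ is the dimension of the space of $A$-fixed vectors. Then some conjugates $A_1,\dots,A_k$ of $A$ satisfy*
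$$
\varepsilon(A_1\cdots A_k)\le\sum_{\chi\ne1}\chi(1)^2\lambda_\chi^k .
$$

*Proof.* Choose the conjugates independently and uniformly at random. In $\mathbb CG$, form the idempotents $u_i=|A|^{-1}\sum_{a\in A_i}a$, and write $u_1\cdots u_k=\sum_g c_g\,g$. The $c_g$ are real, sum to 1, and vanish outside $A_1\cdots A_k$. Therefore
$$
\varepsilon(A_1\cdots A_k)\le\frac1{|G|}\sum_g\bigl(|G|c_g-1\bigr)^2=|G|\sum_g c_g^2-1 .
$$
Since $u_k\cdots u_1=\sum_g c_g\,g^{-1}$, the number $\sum_g c_g^2$ is the coefficient of the identity in $u_1\cdots u_ku_k\cdots u_1$. Applying the regular character gives
$$
|G|\sum_g c_g^2=\sum_\chi\chi(1)\,\chi(u_1\cdots u_ku_k\cdots u_1).
$$
The mean of $u_i^2=u_i$ is central in $\mathbb CG$. By Schur's lemma it acts as the scalar $\lambda_\chi$ in the representation affording $\chi$. Averaging over $A_k$, then over $A_{k-1}$, and so on, we find that the right-hand side has mean $\sum_\chi\chi(1)^2\lambda_\chi^k$. The trivial character contributes 1, and the lemma follows. $\blacksquare$

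For the rest of this section, $T$ is non-abelian simple and $P=\langle a\rangle=C_T(P)$ has prime order $p$.

**Lemma 4.** *For every $k\ge1$, some conjugates $P_1,\dots,P_k$ of $P$ satisfy*
$$
\varepsilon(P_1\cdots P_k)\le \frac{|T|}{p^k}+p^2\Bigl(\frac1p+\frac1{\sqrt p}\Bigr)^k .
$$

*Proof.* Apply Lemma 3 with $A=P$. Write $\lambda_\chi=1/p+\beta_\chi$, where
$$
\beta_\chi=\frac1{p\,\chi(1)}\sum_{1\ne b\in P}\chi(b).
$$
This number is rational, because $\lambda_\chi$ is. Let $e$ be the number of $i\in\{1,\dots,p-1\}$ such that $a^i$ is conjugate to $a$. Every non-identity element of $P$ has centralizer $P$ and is conjugate to exactly $e$ elements of $P$. Column orthogonality therefore gives
$$
\sum_\chi\chi(1)^2\beta_\chi^2=\frac{(p-1)\,e\,p}{p^2}=\frac{e(p-1)}p<p. \tag{1}
$$

Now let $\chi\neq1$. As $T$ is simple, $a$ has an eigenvalue $\zeta\ne1$ in the representation affording $\chi$. Whenever $a^i$ is conjugate to $a$, the number $\zeta^i$ is also an eigenvalue of $a$. Hence $\chi(1)\ge e$.

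Suppose that $\chi$ has $s$ distinct Galois conjugates. Every primitive $p$-th root of unity is an eigenvalue of $a$ in one of the corresponding representations, so $s\chi(1)\ge p-1$. These $s$ characters contribute equally to (1). Thus
$$
e(p-1)\beta_\chi^2\le s\chi(1)^2\beta_\chi^2\le \frac{e(p-1)}p,
\qquad\text{so}\qquad |\beta_\chi|\le p^{-1/2}. \tag{2}
$$

Put $M_j=\sum_{\chi\ne1}\chi(1)^2\beta_\chi^j$. Then:

- $M_0=|T|-1$;
- $M_1<0$, because $\sum_{\chi\ne1}\chi(1)\chi(b)=-1$ for every $b\ne1$;
- $M_j\le p\cdot p^{-(j-2)/2}=p^2p^{-j/2}$ for $j\ge2$, by (1) and (2).

By the binomial theorem,
$$
\sum_{\chi\ne1}\chi(1)^2\lambda_\chi^k=\sum_{j=0}^k\binom kj p^{-(k-j)}M_j\le\frac{|T|}{p^k}+p^2\Bigl(\frac1p+\frac1{\sqrt p}\Bigr)^k.\qquad\blacksquare
$$

**Lemma 5.** *For every $S\subseteq T$, some conjugate $Q$ of $P$ satisfies $p\,\varepsilon(SQ)\le\bigl(p\,\varepsilon(S)\bigr)^2$.*

*Proof.* Let $Z=T\setminus S$. Counting pairs of elements of $Z$ gives $\sum_{b\in T}|Z\cap Zb|=|Z|^2$. So one of the $|T|/p$ conjugates $b$ of $a$ satisfies $|Z\cap Zb|\le p|Z|^2/|T|$. Take $Q=\langle b\rangle$. Then $SQ\supseteq S\cup Sb$, so $T\setminus SQ\subseteq Z\cap Zb$. Hence $\varepsilon(SQ)\le p\,\varepsilon(S)^2$. $\blacksquare$

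*Proof of Theorem B.* Lemma 4 with $k=31$ gives conjugates of $P$ such that
$$
p^2\,\varepsilon(P_1\cdots P_{31})\le p^{1/8}+p^{-23/2}\bigl(1+p^{-1/2}\bigr)^{31}.
$$
Since $p\ge7$, we have $\sqrt p>2$ and $1+p^{-1/2}<\sqrt2$. The last term is therefore less than $2^{-23}\cdot2^{16}=1/128$. On the other hand,
$$
p^{1/7}-p^{1/8}>p^{1/56}-1>\frac{\ln p}{56}>\frac1{56}.
$$
Consequently $p\,\varepsilon(P_1\cdots P_{31})<p^{-6/7}$.

Five applications of Lemma 5 give $P_{32},\dots,P_{36}$ with
$$
p\,\varepsilon(P_1\cdots P_{36})<\bigl(p^{-6/7}\bigr)^{32}=p^{-192/7}.
$$
The number of elements of $T$ outside $P_1\cdots P_{36}$ is thus less than
$$
p^{29+1/8}\cdot p^{-1-192/7}=p^{39/56}<p .
$$
These elements form a union of cosets $gP_{36}$, each of size $p$. So there are none. $\blacksquare$

## 5. Proof of Theorem A

A non-solvable group has a chief factor $T\times\dots\times T$ with $T$ non-abelian simple. By Lemma 1, it suffices to write $T$ as a product of at most 36 conjugates of a stable subgroup. By (F1) and Lemma 2, we may assume that $T$ is sporadic.

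Let $P$ be a Sylow $p$-subgroup of $T$ for the largest prime $p$ dividing $|T|$. Then $P$ is stable. The hypotheses of Theorem B hold by (F3), because
$$
7^{29}>1.3\cdot10^{24},\qquad 47^{29}>10^{34},\qquad 71^{29}\cdot71^{1/8}>4.8\cdot10^{53}\cdot1.7>8.1\cdot10^{53}.
$$
Hence $T$ is a product of 36 conjugates of $P$. $\blacksquare$

**Remark.** It is a coincidence that both proofs give 36. In [GL] the number comes from $\mathrm{Aut}(O'N)$, while here it comes from the Monster. The Monster has order greater than $71^{29}$, so it needs at least 30 factors of order 71.

## Appendix: the other two theorems of [GL]

These results are not needed for Theorem A.

**The logarithmic bound** [GL, Theorem 5]. *Every non-nilpotent group $G$, solvable or not, satisfies $\gamma_{\rm cp}(G)\le\lceil2\log_2|G|\rceil\le4\log_2|G|$.*

*Proof.* Take a non-normal maximal subgroup $A$ and a conjugate $A^g\ne A$. Together they generate $G$. So in a non-trivial irreducible module their fixed spaces, which have equal dimension, meet trivially. Thus $\lambda_\chi\le1/2$ for all $\chi\ne1$. By Lemma 3, some product of $k$ conjugates of $A$ misses fewer than $|G|^2\,2^{-k}$ elements. Take $k=\lceil2\log_2|G|\rceil$. $\blacksquare$

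For solvable groups a better constant is known [GLMS].

**Every value $n\ge3$ occurs for a solvable group** [GL, Theorem 4].

*Proof.* As in [GL], use Bertrand's postulate to choose a prime $p$ with $2^{n-2}<p<2^{n-1}$, and let $G$ be dihedral of order $2p$. Its non-normal subgroups have order 2, and $2^{n-1}<|G|$. So $\gamma_{\rm cp}(G)\ge n$.

Let $G$ act on $\mathbb Z/p$ on the right, by the maps $x\mapsto c\pm x$. Let $K_j$ be generated by $x\mapsto2^j-1-x$. The $K_j$ are Sylow 2-subgroups, hence conjugate, and $K_0$ is the stabilizer of 0. For $j\ge1$, the images of $\{0,\dots,2^{j-1}-1\}$ under $K_j$ cover $\{0,\dots,2^j-1\}$. Hence $K_1\cdots K_{n-1}$ carries 0 to every point, and $G=K_0K_1\cdots K_{n-1}$. $\blacksquare$
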